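\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Locally Exact Coherent State Representation of Semiclassical Gravity for an Arbitrary Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that near any point of any smooth spacetime a free scalar field has a coherent state representation whose covariantly renormalized back-reaction is exactly the classical one. No symmetry, normal ordering or expansion in the Planck mass is used. More generally, every smooth conserved symmetric tensor is locally the renormalized energy-momentum tensor of a Gaussian Hadamard state. The massless conformally coupled field is the only exception. Hence every classical Einstein-Klein-Gordon solution, and indeed every smooth Lorentzian metric, is locally an exact solution of semiclassical gravity. An example shows that the restriction to a neighborhood cannot be dropped.
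\end{abstract}

\maketitle

Semiclassical gravity couples a classical metric to quantum matter through
\begin{equation}
G_{\mu\nu}=\frac{8\pi}{m_P^2}\langle \hat T_{\mu\nu}\rangle .
\label{sce}
\end{equation}
It arises from the Wheeler-DeWitt equation by a Born-Oppenheimer separation of scales \cite{kiefer}, and it is the usual framework for back-reaction problems (see \cite{birrell,wald} for reviews). Its merit is that only the matter has to be quantized. The price is that the source must be renormalized. It then contains a vacuum polarization which depends on the metric in a complicated and nonlocal way.

This term stands in the way of an exact passage from (\ref{sce}) to classical gravity. For the homogeneous mode of a massive scalar field in a Friedmann-Robertson-Walker (FRW) universe, Kim \cite{kim} found coherent states whose energy is the classical energy plus a vacuum term. He removed that term by normal ordering, and conjectured that coherent state representations exist for a generic geometry. The calculation was extended to general potentials, with a quantum correction left over \cite{kjss}. The same splitting into a classical and a vacuum term is well known for the full field (see e.g.\ \cite{ahmed}). However, normal ordering with respect to a chosen state is not a local and covariant prescription \cite{wald}. With covariant renormalization the vacuum term is present and gravitates.

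Previous existence theorems for the renormalized equation (\ref{sce}) in four dimensions assume, as far as we know, a special geometry: cosmological \cite{cosmo}, static or conformally static \cite{static}. Without symmetry there is a theory of the linearization about Minkowski space \cite{galanda}, while well-posedness of the nonlinear initial value problem has been conjectured \cite{jkms}. On an arbitrary background one can prescribe finitely many expectation values at a single point \cite{bor,solveen}, but this does not solve a field equation on an open set.

In this paper we show that the vacuum term can be cancelled identically on a neighborhood of any point of any spacetime by the choice of the Fock space. This proves the scalar part of Kim's conjecture in local form, with covariant renormalization in place of normal ordering. It also gives exact solutions of (\ref{sce}) without any symmetry. Our method is to keep the metric fixed and to solve for the state.

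We take a smooth four-dimensional globally hyperbolic spacetime $(M,g)$ of signature $(-+++)$, with $c=\hbar=1$ and $G=1/m_P^2$. The real scalar field obeys
\begin{equation}
P\phi\equiv(\Box-m_R^2)\phi=0,\qquad m_R^2=m^2+\xi R .
\label{kg}
\end{equation}
The field of \cite{kim} has $\xi=0$. A \emph{bisolution} is a real smooth function $W(x,y)$ that solves (\ref{kg}) in each argument. With square brackets for the value at $y=x$ and primes for derivatives at $y$, we put
\begin{equation}
T_{\mu\nu}[W]=[\nabla_{(\mu}\nabla_{\nu')}W]-\tfrac12 g_{\mu\nu}\bigl([\nabla^\rho\nabla_{\rho'}W]+m^2[W]\bigr)
+\xi\bigl(G_{\mu\nu}+g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu\bigr)[W].
\label{tw}
\end{equation}
This tensor is conserved and is unchanged when $W$ is symmetrized. For $W=\varphi\otimes\varphi$ it is the classical energy-momentum tensor of $\varphi$. A kernel is positive, $W\ge0$, if $W(\bar f,f)\ge0$ for all complex test functions $f$.

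We use the following standard facts \cite{wald,fnw,hadamard,moretti}. There is a Gaussian Hadamard state on $M$ with zero mean, and we fix its two-point function $\Lambda_0$. For each test function $f$, $\Lambda_0(\cdot,f)$ is a smooth solution of (\ref{kg}). For any fixed choice of the renormalization constants, the renormalized tensor $T^0_{\mu\nu}$ of this state is smooth and conserved. We call a symmetric bisolution $W$ \emph{admissible} if $\Lambda_0+W\ge0$. In that case $\Lambda_0+W$ defines another Gaussian Hadamard state with zero mean, in which
\begin{equation}
\langle\hat T_{\mu\nu}\rangle=T^0_{\mu\nu}+T_{\mu\nu}[W].
\label{diff}
\end{equation}
Our result is the following.

\medskip\noindent
\emph{Theorem. Let $(m,\xi)\ne(0,\frac16)$, let $p\in M$, and let $S_{\mu\nu}$ be a smooth symmetric tensor with $\nabla^\mu S_{\mu\nu}=0$ near $p$. Then there is a Gaussian Hadamard state on $M$, with zero mean, such that $\langle\hat T_{\mu\nu}\rangle=S_{\mu\nu}$ on a neighborhood of $p$.}
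\medskip

The exception is necessary. For $(m,\xi)=(0,\frac16)$ the tensor (\ref{tw}) is trace-free, so all states have the same trace. The proof has three steps. We first prescribe $T[W]$ with no regard to positivity. We then show that positive bisolutions realize all small perturbations of one fixed tensor. Finally we use squeezing to make the perturbation that is needed small.

We begin with a model of the geometry near $p$. Choose a smooth spacelike Cauchy surface through $p$ \cite{bernal} and Gaussian normal coordinates centered at $p$, so that $g=-dt^2+h_{ij}dx^idx^j$ with $h_{ij}(p)=\delta_{ij}$. A constant change of the unit of length makes $h_{ij}-\delta_{ij}$ as small as we please in $C^3$ on $|t|,|x^i|\le30$. We cut this difference off outside $|x^i|\le20$ and extend it with period $100$ in each $x^i$. This gives a metric on the slab $N=[-5,5]\times\mathbb R^3$ and on its compact quotient $\bar N$. Put
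\begin{equation}
K=\{|t|\le1,\ |x^i|\le1\},\qquad Q=\{|t|\le4,\ |x^i|\le10\}.
\end{equation}
The following properties hold in flat space and persist under small $C^3$ perturbations, so we may assume them.

(a) The coordinate speed of light is less than $3/2$.

(b) For each $q\in\mathbb R^3\setminus\{0\}$ the eikonal equation $\nabla^\mu\psi\nabla_\mu\psi=0$ has a smooth solution $\psi_q$ on $N$ with $\partial_t\psi_q>0$ and $\psi_q=q\cdot{\bf x}$ at $t=0$. It is smooth and homogeneous in $q$, and $\psi_q-q\cdot{\bf x}$ is periodic.

(c) For nine of these phases, with gradients $k^j_\mu$, the tensors $k^j_\mu k^j_\nu$ form a basis of the trace-free symmetric tensors at every point. (In flat space the squares of null covectors span, because a quadratic form vanishing on the light cone is a multiple of the metric.)

(d) There are four pointwise independent vector fields $E_A$ with $\nabla_{E_A}E_A=0$, whose integral curves join each point of $Q$ transversally to the plane $x^1=0$ while $t$ changes by less than $1/2$. (Shoot geodesics from that plane with velocities $\partial_1$ and $\partial_1+\partial_\mu/40$, $\mu=0,2,3$.)

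A bisolution on $N$ or $\bar N$ can be moved to $\bar N$ or $M$. We multiply its Cauchy data at $t=0$, in both arguments, by a cutoff equal to one for $|x^i|\le3$ and supported in $|x^i|\le4$, and solve again. By (a) this does not change $T[W]$ on $K$. It preserves symmetry, and it preserves positivity, which is equivalent to positivity of the $2\times2$ kernel of Cauchy data.

Let ${\cal X}$ be the Fr\'echet space of all smooth symmetric tensors on $\bar N$. For $S\in{\cal X}$ we expand $\nabla_\mu S^{\mu\nu}=\sum_A j_AE_A^\nu$, solve the ordinary differential equations $\nabla_\mu(\rho_AE_A^\mu)=j_A$ with $\rho_A=0$ at $x^1=0$, and define on $Q$
\begin{equation}
(\Pi S)^{\mu\nu}=S^{\mu\nu}-\sum_A\rho_AE_A^\mu E_A^\nu .
\label{pi}
\end{equation}
The map $\Pi$ is linear and continuous, and $\Pi S$ is conserved because the $E_A$ are geodesic. If $S$ is conserved everywhere, then $\Pi S=S$. If $S$ is conserved near $p$, then $\Pi S=S$ near $p$, since $p$ lies on the plane $x^1=0$.

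The first step uses distorted plane waves with all possible delays, a device that we borrow from inverse problems for the wave equation \cite{inverse}. Fix one of the nine phases $\psi$, and put $k=\nabla\psi$ and $L=2k^\mu\nabla_\mu+\Box\psi$. Since $k$ is null,
\begin{equation}
P\bigl(f\,\Phi(\psi)\bigr)=(Pf)\,\Phi(\psi)+(Lf)\,\Phi'(\psi)
\end{equation}
for any smooth $f$ and $\Phi$. Suppose that smooth functions $V_0,V_1,\dots$ on $N$ satisfy the transport equations $LV_{n+1}=-PV_n$. We turn them into exact solutions as in \cite{rendall}. By Borel's lemma there is a smooth $\tilde v(x,s)$ with $\partial_s^n\tilde v(x,0)=V_n(x)$, which vanishes for $|s|\ge1$ and wherever all the $V_n$ vanish. Put $\tilde v_\tau(x)=\tilde v(x,\psi(x)-\tau)$. Then $P\tilde v_\tau$ vanishes to infinite order on the surface $\psi=\tau$. It is therefore a sum of two terms $r^\pm_\tau$, smooth in $(\tau,x)$ and supported in $\pm(\psi-\tau)\ge0$. We solve $Pz^\pm_\tau=r^\pm_\tau$ with zero Cauchy data at $t=\mp5$. Since $\psi$ does not decrease along future-directed causal curves, $z^\pm_\tau$ is also supported in $\pm(\psi-\tau)\ge0$. Thus $\tilde v_\tau-z^+_\tau-z^-_\tau$ solves (\ref{kg}), is smooth in $(\tau,x)$, and has the same Taylor series as $\tilde v_\tau$ on $\psi=\tau$.

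We apply this construction twice. Taking $V_0=0$ and $V_1=a$, where $La=0$ and $a=1$ at $t=-5$, we get solutions $w_\tau$ with
\begin{equation}
w_\tau=0,\qquad\nabla_\mu w_\tau=a\,k_\mu\qquad\mbox{on }\psi=\tau ,
\label{w}
\end{equation}
and $a>0$. Next let $J\subset\{t\ge-3\}$ be a compact set that contains its own causal future in $N$, and let $V$ be smooth with support in $J$. Taking $V_0=V$ and zero data at $t=-5$ for the other $V_n$, we get solutions $v_\tau$ with $v_\tau=V$ on $\psi=\tau$. All the $V_n$ are supported in $J$. Hence $v_\tau\equiv0$ for $\tau$ outside a bounded interval that depends only on $J$, and $v_\tau(x)=0$ if $x\notin J$ and $\tau\le\psi(x)$. Now define
\begin{equation}
W_V(x,y)=\int_{-\infty}^{\psi(x)}w_\tau(x)\,v_\tau(y)\,d\tau .
\end{equation}
This function is smooth, and by (\ref{w}) its second derivative in $x$ is
\begin{equation}
\nabla_\mu\nabla_\nu W_V=a\,k_\mu k_\nu\,v_{\psi(x)}(y)+\int_{-\infty}^{\psi(x)}\nabla_\mu\nabla_\nu w_\tau(x)\,v_\tau(y)\,d\tau .
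\end{equation}
The first term is trace-free, so $W_V$ is a bisolution. Both $[W_V]$ and $[\nabla_\mu W_V]$ are supported in $J$, and
\begin{equation}
[\nabla_\mu\nabla_\nu W_V]=a\,k_\mu k_\nu V+{\cal K}_{\mu\nu}V,\qquad
{\cal K}_{\mu\nu}V=\int_{-\infty}^{\psi}(\nabla_\mu\nabla_\nu w_\tau)\,v_\tau\,d\tau .
\label{hess}
\end{equation}

The essential point is that ${\cal K}$ is a Volterra operator that loses no derivatives. To see this, let $Y_\lambda=\int_{-\infty}^{\psi}e^{i\lambda\tau}v_\tau\,d\tau$. Since $k$ is tangent to the surface $\psi=\tau$, we have $k^\mu\nabla_\mu v_\tau=k^\mu\nabla_\mu V$ there. Differentiating twice then gives $PY_\lambda=L(e^{i\lambda\psi}V)$. Also $Y_\lambda$ is supported in $J$, so $Y_\lambda={\cal G}L(e^{i\lambda\psi}V)$, where ${\cal G}$ is the retarded Green operator. We cut $\nabla_\mu\nabla_\nu w_\tau$ off in $\tau$ outside the relevant bounded interval and write it as $\int e^{i\lambda\tau}\beta_{\mu\nu}(\lambda,x)\,d\lambda$. Then
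\begin{equation}
{\cal K}_{\mu\nu}V=\int\beta_{\mu\nu}(\lambda,\cdot)\,{\cal G}L(e^{i\lambda\psi}V)\,d\lambda ,
\label{kv}
\end{equation}
and $\beta$ decreases rapidly in $\lambda$, with all its $x$-derivatives, uniformly on $J$. In particular ${\cal K}$ is linear and independent of the choice of $\tilde v$.

For integers $s\ge1$ let $|f|_s(t)=\sum_{l\le s}\|\partial_t^lf(t)\|_{H^{s-l}(\mathbb R^3)}$. We claim that for $f$ supported in $J$
\begin{equation}
|{\cal G}Lf|_s(t)\le C_s\int_{-5}^t|f|_s(t')\,dt' .
\label{vol}
\end{equation}
Write $P=-\partial_t^2-\vartheta\partial_t+\Delta_h-m_R^2$ and $Lf=-\partial_t(\zeta f)+Df$, where $\zeta=2\partial_t\psi$ and $D$ is a spatial operator of first order. Then $Y={\cal G}Lf$ and $Y_1=\partial_tY-\zeta f$ obey
\begin{equation}
\partial_tY=Y_1+\zeta f,\qquad
\partial_tY_1=(\Delta_h-m_R^2)Y-\vartheta Y_1-(\vartheta\zeta+D)f .
\label{sys}
\end{equation}
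This is the first-order form of (\ref{kg}), with a source bounded in $H^s\times H^{s-1}$ by $C\|f\|_{H^s}$. The energy estimate therefore bounds $\|Y\|_{H^s}+\|Y_1\|_{H^{s-1}}$ by the right side of (\ref{vol}). By induction from (\ref{sys}), $\partial_t^lY$ is a combination of spatial derivatives of $Y$ of order at most $l$, spatial derivatives of $Y_1$ of order at most $l-1$, and spacetime derivatives of $f$ of order at most $l-1$. Since $|f|_{s-1}(t)\le\int_{-5}^t|f|_s\,dt'$, the claim follows. Multiplication by $e^{i\lambda\psi}$ costs at most a factor $C_s(1+|\lambda|)^s$. Hence, by (\ref{kv}), the operator ${\cal K}$ also satisfies (\ref{vol}).

We now add nine such bisolutions, one for each phase in (c), with functions $V^1,\dots,V^9$. Let $Z_{\mu\nu}$ be a smooth trace-free symmetric tensor supported in $J$. We ask that the trace-free part of $[\nabla_\mu\nabla_\nu W]$ be $Z_{\mu\nu}$. Expanded in the basis $a^jk^j_\mu k^j_\nu$, this is a system ${\bf V}+{\bf K}{\bf V}={\bf z}$ in which ${\bf K}$ preserves support in $J$ and satisfies (\ref{vol}). The $n$-th term of its Neumann series is bounded in $|\cdot|_s$ by $(10C_s)^n\sup_t|{\bf z}|_s/n!$. The series thus converges in $C^\infty$, and every such $Z$ is realized.

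It remains to choose $Z$. For any bisolution put $F=[W]$ and $X_\mu=[\nabla_\mu W]$, and let $Z_{\mu\nu}$ be the trace-free part of $[\nabla_\mu\nabla_\nu W]$, whose trace is $m_R^2F$. The product rule gives $[\nabla_{(\mu}\nabla_{\nu')}W]=\nabla_{(\mu}X_{\nu)}-[\nabla_\mu\nabla_\nu W]$, and hence
\begin{equation}
\Box F=2\nabla^\mu X_\mu,\qquad T_{\mu\nu}[W]=\Theta_{\mu\nu}(X,F)-Z_{\mu\nu},
\label{red}
\end{equation}
where
\begin{equation}
\Theta_{\mu\nu}(X,F)=\nabla_{(\mu}X_{\nu)}-\tfrac12g_{\mu\nu}\nabla^\rho X_\rho-\tfrac14g_{\mu\nu}m_R^2F
+\xi\bigl(R_{\mu\nu}+g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu\bigr)F .
\end{equation}
For arbitrary $X$ and $F$, direct calculation gives
\begin{align}
\nabla^\mu\Theta_{\mu\nu}(X,F)&=\tfrac12\bigl(\Box X_\nu+R_\nu{}^\mu X_\mu\bigr)-\tfrac14\nabla_\nu(m_R^2F)+\tfrac12\xi F\nabla_\nu R,
\label{div}\\
g^{\mu\nu}\Theta_{\mu\nu}(\tfrac12\nabla F,F)&=\bigl(3\xi-\tfrac12\bigr)\Box F-m^2F .
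\label{tr}
\end{align}

Let $S\in{\cal X}$, and let $\chi(t)$ vanish for $t\le-5/2$ and equal one for $t\ge-3/2$. By (d), the conserved tensor $\Pi(\chi S)$ vanishes for $t\le-3$ and equals $\Pi S$ for $t\ge-1$. We multiply it by a cutoff supported in the interior of $Q$ and equal to one on $Q'=\{|t|\le7/2,\ |x^i|\le9\}$. Call the result $S'$, and let $J$ be the causal future of its support. We solve
\begin{equation}
\bigl(3\xi-\tfrac12\bigr)\Box F'-m^2F'=g^{\mu\nu}S'_{\mu\nu}
\end{equation}
with $F'$ supported in $J$. This is a retarded problem if $\xi\ne\frac16$, and a division by $m^2$ otherwise. It is the only place where the hypothesis on $(m,\xi)$ enters. Put $X'=\frac12\nabla F'$ and $Z=\Theta(X',F')-S'$. This $Z$ is trace-free by (\ref{tr}), so some bisolution $W$ realizes it. By (\ref{red}),
\begin{equation}
T[W]-S'=\Theta(X-X',F-F'),\qquad\Box(F-F')=2\nabla^\mu(X-X')_\mu .
\end{equation}
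The left side of the first equation is conserved on $Q'$. Taking its divergence and using (\ref{div}), we find that $(X-X',F-F')$ obeys a homogeneous linear system on $Q'$ with principal part $\Box$. The pair vanishes for $t<-3$. By (a) and uniqueness for such systems \cite{bgp}, it vanishes near $K$. After symmetrizing $W$ and moving it to $\bar N$, we have proved:

\medskip\noindent
\emph{(I) For every $S\in{\cal X}$ there is a symmetric bisolution $W$ on $\bar N$ with $T[W]=\Pi S$ on $K$.}
\medskip

The second step restores positivity. Adding a positive kernel to $W$ changes $T[W]$, and correcting that change may spoil positivity again. We break this circle with high-frequency modes whose energy-momentum tensors do not oscillate.

For nonzero $q$ in the dual lattice of the torus, the WKB construction \cite{lax} gives exact solutions $u_q=e^{i\psi_q}A_q$ with $A_q$ bounded in $C^\infty(\bar N)$ uniformly in $q$. To obtain them, solve the transport equations with amplitude one at $t=0$ and sum asymptotically. Then remove the $O(|q|^{-\infty})$ error by solving the inhomogeneous equation with zero Cauchy data. The Cauchy data of $u_q$ are $(1,\,ib({\bf x},q))\,e^{iq\cdot{\bf x}}$, where $b$ is a symbol of order one with principal part $(h^{ij}q_iq_j)^{1/2}$.

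Let $\alpha$ and $\beta$ be smooth periodic functions with Fourier coefficients $\alpha_q$ and $\beta_q$. Apart from the constant modes, the solution $\sum_q(\alpha_qu_q+\beta_q\bar u_{-q})$ has data $(\alpha+\beta,\ i\hat b\alpha-i\hat b'\beta)$. Here $\hat b$ and $\hat b'$ are pseudodifferential operators with the principal symbol just given. Since $\hat b+\hat b'$ is elliptic on a compact manifold, this map has a finite-dimensional kernel and a closed range of finite codimension. We add finitely many smooth solutions to the $u_q$ and $\bar u_{-q}$ to make it surjective, and list them all as $e_1,e_2,\dots$ in order of increasing $|q|$. Every smooth solution then has an expansion in the $e_n$ with rapidly decreasing coefficients, which can be chosen to depend linearly and continuously on the solution.

Expanding a symmetric bisolution in both arguments, we get $W=\sum_{n,l}w_{nl}\,e_n\otimes\bar e_l$ with a rapidly decreasing Hermitian matrix $w$. Put
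\begin{equation}
B_n={\rm Re}\,(e_n\otimes\bar e_n)\ge0,\qquad d_n(W)=\sum_l|w_{nl}|,\qquad\|W\|_*=\sum_nn^2d_n(W).
\end{equation}
The seminorms $\|W\|_*$ and $\sup_nn^jd_n(W)$ are continuous. The inequality $2|z_nz_l|\le|z_n|^2+|z_l|^2$ gives
\begin{equation}
-\sum_nd_n(W)B_n\le W\le\sum_nd_n(W)B_n .
\label{dom}
\end{equation}
The phase $e^{i\psi_q}$ cancels in $T[B_n]$, and $|q|\le Cn^{1/3}$. Therefore
\begin{equation}
\|T[B_n]\|_{C^s}\le C_s\,n\qquad\mbox{for every }s,
\label{nonosc}
\end{equation}
with a power of $n$ that does not depend on $s$.

The pairs $(S,W)$, with $W$ a symmetric bisolution on $\bar N$ and $T[W]=\Pi S$ on $K$, form a Fr\'echet space. By (I) its projection onto ${\cal X}$ is surjective, and hence open. In particular, sequences tending to zero lift to sequences tending to zero. By (\ref{nonosc}), $T[B_n]/n^2\to0$ in ${\cal X}$, and these tensors are conserved. So there are symmetric bisolutions $D_n$ with
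\begin{equation}
T[D_n]=T[B_n]\ \mbox{ on }K,\qquad D_n/n^2\to0\ \mbox{ in }C^\infty .
\end{equation}
The sequence $\gamma_l=\sup_nd_l(D_n)/n^2$ is then rapidly decreasing. We choose $n_0$ with $\sum_{n>n_0}n^2\gamma_n\le\frac12$, and put $B_*=\sum_{n\le n_0}B_n$. By openness again, there are an integer $\kappa$ and a number $\delta>0$ with the following property. Each $S$ with $\|S\|_{C^\kappa}<\delta$ has a solution $W$ in (I) for which $(1+2\max_l\gamma_l)\|W\|_*\le1$.

For such a $W$ we define
\begin{equation}
c_n=d_n(W)+2\gamma_n\|W\|_*,\qquad
\widetilde W=B_*+W+\sum_{n>n_0}c_n(B_n-D_n).
\end{equation}
The series converges in $C^\infty$, because $c_n$ decreases rapidly while each seminorm of $B_n$ and $D_n$ grows at most polynomially. On $K$ we have $T[\widetilde W]=T[B_*]+\Pi S$. Moreover $c_n\le1$ and $\sum_{n>n_0}n^2c_n\le2\|W\|_*$. Applying (\ref{dom}) to $W$ and to each $D_n$ gives
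\begin{equation}
W-\sum_{n>n_0}c_nD_n\ \ge\ -\sum_l\bigl(d_l(W)+2\gamma_l\|W\|_*\bigr)B_l=-\sum_lc_lB_l .
\end{equation}
Consequently $\widetilde W\ge\sum_{l\le n_0}(1-c_l)B_l\ge0$.

Suppose now that $S$ is conserved near $p$ and that its derivatives of order $0,\dots,\kappa$ vanish at $p$. Let $\chi_0$ be a bump function equal to one near the origin. Then $S_\epsilon=\chi_0(x/\epsilon)S$ tends to zero in $C^\kappa$ as $\epsilon\to0$, and $\Pi S_\epsilon=S$ near $p$. We apply the construction above to $S_\epsilon$ with $\epsilon$ small, and move the bisolutions to $M$. This proves:

\medskip\noindent
\emph{(II) There are an integer $\kappa$ and a bisolution $B_*$ on $M$ with the following property. If $S$ is conserved near $p$ and its derivatives of order $0,\dots,\kappa$ vanish at $p$, then $T[\widetilde W]=T[B_*]+S$ near $p$ for some symmetric bisolution $\widetilde W\ge0$ on $M$.}
\medskip

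The third step is the only quantum one. It adapts the convexity and scaling arguments of \cite{bor,solveen}. Let $\delta_1,\dots,\delta_r$ be the functionals $\partial_{\bf x}^\gamma v(p)$ and $\partial_{\bf x}^\gamma\partial_tv(p)$ with $|\gamma|\le\kappa+2$. The field equation eliminates higher time derivatives. Hence the matrix $W_{ij}=(\delta_i\otimes\delta_j)W$ determines the derivatives of $T[W]$ at $p$ up to order $\kappa$. Consider
\begin{equation}
{\cal U}=\bigl\{(\delta_1u,\dots,\delta_ru):\ u=\Lambda_0(\cdot,f),\ \Lambda_0(\bar f,f)\le1\bigr\}\subset\mathbb C^r .
\end{equation}
We claim that ${\cal U}=\mathbb C^r$. The set is convex and invariant under phases. If it were a proper subset, it would lie in a half-space, and some nonzero complex combination $\Delta$ of the $\delta_i$ would be bounded on these $u$.

To exclude this we use the Hadamard form \cite{hadamard}. Near $p$, and up to a remainder with any desired number of continuous derivatives,
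\begin{equation}
\Lambda_0=\frac1{8\pi^2}\Bigl(\frac{U_0}{\sigma_+}+U_1\ln\sigma_+\Bigr).
\end{equation}
Here $U_0$ and $U_1$ are smooth, $[U_0]=1$, and $\sigma_+$ is the world function with the usual $i0$ prescription. Let $\Lambda^\epsilon(x,y)=\epsilon^2\Lambda_0(\epsilon x,\epsilon y)$. The metric $g_{\mu\nu}(\epsilon x)$ is smooth in $\epsilon$ and flat at $\epsilon=0$. In its normal coordinates about $x$, the singular factors are fixed Minkowski distributions, acting on test functions that depend smoothly on $(\epsilon,x)$. The logarithmic term is $O(\epsilon^2\ln\epsilon)$ and the remainder is $O(\epsilon^2)$. Thus for each test function $f$, $\Lambda^\epsilon(\cdot,f)$ converges locally with all derivatives to $\Lambda_M(\cdot,f)$, where $\Lambda_M$ is the massless Minkowski two-point function.

Let $n$ be the order of $\Delta$, and let $\Delta_n=p_n(\partial_{\bf x})+p_{n-1}(\partial_{\bf x})\partial_t$ be its leading part. For $f_\epsilon(y)=\epsilon^{-3}f(y/\epsilon)$ we obtain
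\begin{equation}
\Lambda_0(\bar f_\epsilon,f_\epsilon)\to\Lambda_M(\bar f,f),\qquad
\epsilon^{n+1}\Delta\Lambda_0(\cdot,f_\epsilon)\to\Delta_n\Lambda_M(\cdot,f).
\end{equation}
On positive frequency plane waves $\Delta_n$ gives the factor $p_n(iq)-i|q|p_{n-1}(iq)$. Its two terms have opposite parity in $q$, so it does not vanish identically. The second limit is therefore nonzero for some $f$. Thus $\Delta$ is unbounded, and the claim follows.

Given a real vector $z\in\mathbb R^r$, we can now choose $u=u_1+iu_2$ as in the definition of ${\cal U}$, with $\delta_iu_1=z_i$ and $\delta_iu_2=0$. The Cauchy-Schwarz inequality gives $\Lambda_0\ge u\otimes\bar u$. We squeeze this mode to $u'=\lambda u_1+i\lambda^{-1}u_2$ with $\lambda>0$. The kernel
\begin{equation}
W=u'\otimes\bar u'-u\otimes\bar u=(\lambda^2-1)\,u_1\otimes u_1+(\lambda^{-2}-1)\,u_2\otimes u_2
\end{equation}
is real and symmetric, and $\Lambda_0+W\ge u'\otimes\bar u'\ge0$. So $W$ is admissible, and $W_{ij}=(\lambda^2-1)z_iz_j$. Admissible bisolutions form a convex set, and the matrices $\pm z_iz_j$ have all real symmetric matrices as their convex hull. Hence:

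\medskip\noindent
\emph{(III) Every real symmetric $r\times r$ matrix is the matrix $W_{ij}$ of an admissible bisolution.}
\medskip

We can now prove the Theorem. The tensor $S-T^0-T[B_*]$ is conserved near $p$. We cut it off to an element of ${\cal X}$ and apply (I). This gives a symmetric bisolution $W_1$ on $M$ with $T[W_1]=S-T^0-T[B_*]$ near $p$. By (III) there is an admissible $W_2$ with the same matrix as $W_1$. Then $T[W_1]-T[W_2]$ is conserved, and its derivatives of order $0,\dots,\kappa$ vanish at $p$. By (II) there is a $W_3\ge0$ such that near $p$
\begin{equation}
T[W_3]=T[B_*]+T[W_1]-T[W_2]=S-T^0-T[W_2].
\end{equation}
The sum $W_2+W_3$ is admissible. By (\ref{diff}), the state with two-point function $\Lambda_0+W_2+W_3$ has $\langle\hat T_{\mu\nu}\rangle=S_{\mu\nu}$ near $p$. This completes the proof.

We introduce the coherent states on the Fock space of the state obtained for $S=0$. Let ${\cal O}$ be a relatively compact, causally convex neighborhood of $p$ on which its energy-momentum tensor vanishes. The state is the vacuum $|0\rangle$ of its own Fock representation \cite{hadamard}. For a real classical solution $\varphi$, the shift $\hat\phi\to\hat\phi+\varphi$ defines a coherent state $|\varphi\rangle$. On ${\cal O}$ we may assume that $\varphi$ has compactly supported Cauchy data. Then $|\varphi\rangle$ is obtained from $|0\rangle$ by a displacement operator, and it is an eigenvector of all annihilation operators. The shift adds $\varphi\otimes\varphi$ to the two-point function. Therefore, for all $\varphi$ at once,
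\begin{equation}
\langle\varphi|\hat\phi|\varphi\rangle=\varphi,\qquad
\langle\varphi|\hat T_{\mu\nu}|\varphi\rangle=T_{\mu\nu}[\varphi\otimes\varphi]\qquad\mbox{on }{\cal O}.
\label{main}
\end{equation}
This is the identity of \cite{kim}, now for all components of the renormalized tensor and on an arbitrary geometry. \emph{If $(g,\varphi)$ solves the classical Einstein-Klein-Gordon equations, then $(g,|\varphi\rangle)$ solves (\ref{sce}) exactly on ${\cal O}$.} The region ${\cal O}$ is fixed by the geometry, the field equation and the renormalization constants. It does not depend on $\varphi$, and it does not shrink as $m_P\to\infty$ with $g$ and $\varphi/m_P$ fixed.

We may also take $S_{\mu\nu}=m_P^2G_{\mu\nu}/8\pi$, which is conserved for any metric. Every point of a Lorentzian manifold has a globally hyperbolic neighborhood. Hence \emph{every smooth Lorentzian metric is, near each point, an exact solution of (\ref{sce}) in some Gaussian Hadamard state.} A cosmological constant and conserved curvature-squared terms can be included in $S_{\mu\nu}$.

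The restriction to a neighborhood cannot be removed, even for FRW geometries. Take $m=\xi=0$ and the static flat universe in which $x^3$ has period $\ell$. With $\varphi=0$ this is a classical solution. Let $\Lambda_0$ be the ground state, whose Casimir tensor is \cite{birrell}
\begin{equation}
T^0_{\mu\nu}=\frac{\pi^2}{90\ell^4}\,{\rm diag}(-1,1,1,-3).
\end{equation}
Suppose that a Hadamard state $\Lambda_0+W$ has $\langle\hat T_{\mu\nu}\rangle=0$ along a static worldline for a time $\tau$. Since $T^0$ is trace-free, (\ref{tw}) gives $[\partial_1\partial_{1'}W]=-\pi^2/90\ell^4$ there. The quantum inequality of \cite{fewster} states in this case that, for real test functions $f(t)$ with Fourier transform $\hat f$,
\begin{equation}
\int f^2\,[\partial_1\partial_{1'}W]\,dt\ge-\frac1\pi\int_0^\infty|\hat f(\omega)|^2\,{\cal N}(\omega)\,d\omega,\qquad
{\cal N}(\omega)=\frac1\ell\sum_{q_3}\int_{|q|\le\omega}\frac{dq_1dq_2}{(2\pi)^2}\,\frac{q_1^2}{2|q|}.
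\end{equation}
Here $q_3\in2\pi\mathbb Z/\ell$, so ${\cal N}(\omega)\le C(\omega^3/\ell+\omega^4)$. A fixed bump function, rescaled to width $\tau$ and normalized, gives $\ell^{-4}\le C'(\ell^{-1}\tau^{-3}+\tau^{-4})$. Thus $\tau$ is at most a numerical multiple of $\ell$.

In summary, we showed that conservation is the only local constraint on the renormalized energy-momentum tensor of a free scalar field, unless the field is conformally invariant. It follows that every geometry has, near each point, a coherent state representation in which semiclassical gravity reduces exactly to classical gravity. The Gaussian states that we construct are in general mixed, so their Fock representations are reducible, as for a thermal state. The proof gives no numerical estimate of the size of the neighborhood. It does not treat the evolution of a state given in advance, and the fermionic part of the conjecture of \cite{kim} is not settled here.

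For cosmology the result means that the semiclassical equation and the Hadamard condition together place no local restriction on the metric. Any prediction for the local geometry, including its nearness to a classical solution, has to come from global conditions or from further information about the state, such as a boundary condition for the Wheeler-DeWitt equation.

\end{document}
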